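\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\def\Ga{\Gamma}
\def\kk{\mathbf k}
\def\KK{\mathbf K}
\def\GG{\mathbf G}
\def\Gr{\mathrm{Gr}}
\def\GaG{\Gamma\backslash G}

\begin{document}

\title{Spectral gap for lattices, without reduction theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Ga$ be a lattice in $G=\GG(\kk)$, where $\kk$ is a local field and $\GG$
is a simple algebraic $\kk$-group. Bekka and Lubotzky proved that $L^2(\GaG)$
has a spectral gap. We give a short proof which is the same for all fields,
ranks and isogeny types, and which needs no information about the cusps of
$\GaG$. If there were no gap, the linear spans of the small elements of the
conjugates of $\Ga$ would produce an invariant measure on a Grassmannian, of a
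kind excluded by Furstenberg's lemma. We also give a direct proof of their
companion result, that the automorphism group of a regular tree of degree at
least three has a lattice with no spectral gap.
\end{abstract}

\section{Introduction}
\label{S1}

Let $\Ga$ be a lattice in a second countable locally compact group $G$, and let
$\mu$ be a finite invariant measure on $\GaG$. The formula
$\rho(g)\xi(x)=\xi(xg)$ defines a unitary representation $\rho$ of $G$ on
$L^2(\GaG)$, which preserves the subspace $L^2_0(\GaG)$ of functions with
integral zero. We call a sequence $(\xi_j)$ in $L^2(\GaG)$
\emph{asymptotically invariant} if $\|\xi_j\|=1$ for all $j$ and
$$\lim_j\|\rho(g)\xi_j-\xi_j\|=0$$
uniformly for $g$ in compact sets. One says that $L^2(\GaG)$ has a
\emph{spectral gap} if $L^2_0(\GaG)$ contains no such sequence.

Cocompact lattices always give a spectral gap, and Margulis asked whether finite
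covolume is enough \cite[Chapter III, 1.10 and 1.12]{Margulis}. Bekka and
Lubotzky \cite{BL} showed that it is for simple algebraic groups, but not in
general. This note contains new proofs of their two theorems.

By a \emph{simple algebraic group} over $\kk$ we mean a non-trivial connected
semisimple $\kk$-group whose proper closed normal $\kk$-subgroups are finite.
It need not be absolutely simple, adjoint or simply connected.

\begin{theorem}
\label{Theo1}
Let $\kk$ be any local field, $\GG$ a simple algebraic group over $\kk$, and
$G=\GG(\kk)$. Then $L^2(\GaG)$ has a spectral gap for every lattice $\Ga$ in $G$.
\end{theorem}

\begin{theorem}
\label{Theo2}
Let $G$ be the automorphism group of the regular tree of degree $k\geq3$.
For some lattice $\Ga$ in $G$, the space $L^2(\GaG)$ has no spectral gap.
\end{theorem}

The proof of Theorem~\ref{Theo1} in \cite{BL} goes by cases. For archimedean
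fields it quotes \cite{Bekka,BC}, in higher rank it uses Property (T), and over
$p$-adic fields it uses the cocompactness of lattices. In the remaining case,
rank one in positive characteristic, it rests on reduction theory, that is, on
the description of the quotient of the Bruhat--Tits tree by $\Ga$ due to
Raghunathan \cite{Raghunathan} and Lubotzky \cite{Lubotzky}. Expansion of this
quotient is then turned into a spectral gap by means of a Cheeger inequality and
Hecke algebras.

Gelander, Levit and Margulis \cite{GLM} later found a unified approach for simply
connected semisimple groups. They show that a negative power of the discreteness
radius is contracted, up to an additive constant, by a suitable averaging
operator. This keeps almost invariant vectors from escaping into the thin part of
$\GaG$ (see also \cite[Section 9]{BGL}). Their inequality requires quantitative
estimates for analytic functions and, when $\kk$ has characteristic $p>0$, they
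assume that $p$ is good for $\GG$.

We also rule out escape into the thin part, but by counting dimensions. To a
point $x\in\GaG$ and a scale $n$ we attach the linear span $A_n(x)$, in a matrix
algebra, of those elements of the stabilizer of $x$ which are within about
$2^{-n}$ of the identity. As $n$ varies, $A_n(x)$ changes only a bounded number
of times, while conjugation by a fixed $g\in G$ shifts the scale by a bounded
amount. So $x\mapsto A_n(x)$ is equivariant at most scales. Almost invariant
vectors therefore give an invariant probability measure on a Grassmannian. If
they escape, this measure lives on subspaces containing a non-scalar central
element, and that is impossible. Beyond the basic language of algebraic groups,
we use only the two classical facts (A) and (B) stated in Section~\ref{S2}.
Unlike the method of \cite{GLM}, ours gives no explicit constants.

The closest earlier argument is Gelander's proof \cite{Gelander} of the
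Kazhdan--Margulis theorem for invariant random subgroups of Lie groups. It
combines a compactness argument with the lemmas of Zassenhaus \cite{Zassenhaus}
and Furstenberg \cite{Furstenberg}, as we do. It passes through Lie algebras of
Chabauty limits and, as noted there, does not apply in positive characteristic.
A linearization of subgroups in positive characteristic is used together with
Furstenberg's ideas in the Borel density theorem of Gelander and Levit \cite{GL}.
Averaging over a long range of scales is also a familiar device, for instance
from the proof that a free group acts amenably on its boundary. What we add is
the use of the spans $A_n(x)$ at all scales at once, which makes limits of
subgroups and Lie algebras unnecessary.

For Theorem~\ref{Theo2}, our example is a variant of the one in \cite{BL}, which
comes from Mokhtari-Sharghi \cite{Mokhtari}. The only simplification is that we
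write down the almost invariant vectors, instead of deducing their existence from
the spectrum of a Laplacian.

Section~\ref{S2} contains three preliminary propositions, all of them versions of
known arguments, with full proofs. Theorems~\ref{Theo1} and \ref{Theo2} are proved
in Sections~\ref{S3} and \ref{S4}.

\section{Spectral gap and small stabilizers}
\label{S2}

We begin by showing that, if there is no gap, almost invariant vectors
concentrate at points whose stabilizers have small elements.

Let $\Ga$ be a lattice in a second countable locally compact group $G$. Then $G$
is unimodular. We write $|V|$ for the Haar measure of $V\subset G$, normalized so
that $G\to\GaG$ is locally measure preserving. The stabilizer of $x=\Ga h$ is the
discrete group $\Ga_x=h^{-1}\Ga h$. For a compact neighbourhood $U$ of $e$, the
\emph{$U$-thin part} of $\GaG$ is the Borel set
$$T(U)=\{x\in\GaG\ :\ \Ga_x\cap U\neq\{e\}\}.$$
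The following adapts the usual argument for cocompact lattices.

\begin{proposition}
\label{PropEscape}
If $(\xi_j)$ is an asymptotically invariant sequence in $L^2_0(\GaG)$, then
$\lim_j\int_{T(U)}|\xi_j|^2\,d\mu=1$ for every compact neighbourhood $U$ of $e$.
\end{proposition}

\begin{proof}
A weak limit point of $(\xi_j)$ is $G$-invariant and has integral zero, so it
vanishes. Hence $\xi_j\to0$ weakly. Choose a compact neighbourhood $V$ of $e$ with
$VV^{-1}\subset U$, and put
$$\eta_j(x)=\frac1{|V|}\int_V\xi_j(xv)\,dv .$$
Then $\|\eta_j-\xi_j\|\leq\sup_{v\in V}\|\rho(v)\xi_j-\xi_j\|\to0$.

If $x\notin T(U)$, the map $v\mapsto xv$ is injective on $V$. So $\mu(xV)=|V|$ and
$\eta_j(x)=\langle\xi_j,1_{xV}\rangle/|V|$. This tends to $0$ and is bounded in
absolute value by $|V|^{-1/2}$. Since $\mu$ is finite, dominated convergence shows
that $\eta_j$ tends to $0$ in $L^2$ of the complement of $T(U)$. The same is then
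true of $\xi_j$.
\end{proof}

Next comes the commutator argument of Zassenhaus \cite{Zassenhaus}. Let $\kk$ be a
local field, and give the matrix algebra $M_N(\kk)$ the operator norm associated
with the maximum norm on $\kk^N$.

\begin{proposition}
\label{PropCommute}
Let $\Lambda$ be a discrete subgroup of $GL_N(\kk)$, let $0<r\leq1/4$, and set
$F=\{g\in\Lambda:\|g-1\|\leq r\}$. If $F\neq\{1\}$, then some
$\gamma\in F\setminus\{1\}$ commutes with every element of $F$.
\end{proposition}

\begin{proof}
A matrix $g$ with $\|g-1\|\leq1/4$ is invertible, with $\|g^{-1}\|\leq4/3$. These
matrices form a compact subset of $GL_N(\kk)$, so $F$ is finite. Choose
$\gamma\in F\setminus\{1\}$ with $\|\gamma-1\|$ minimal. For $g\in F$, the matrix
$$\gamma g\gamma^{-1}g^{-1}-1=\bigl((\gamma-1)(g-1)-(g-1)(\gamma-1)\bigr)\gamma^{-1}g^{-1}$$
has norm at most $2\cdot\frac14\cdot(\frac43)^2\,\|\gamma-1\|=\frac89\|\gamma-1\|$.
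By minimality, $\gamma g\gamma^{-1}g^{-1}=1$.
\end{proof}

Now let $\GG$ be a simple algebraic group over $\kk$, and let $G=\GG(\kk)$. We use
two facts which hold for all connected reductive groups over local fields.
\begin{itemize}
\item[(A)] $G$ is Zariski dense in $\GG$ \cite[Corollary 18.3]{Borel}.
\item[(B)] If $G$ is not compact, then $\GG$ is isotropic: there is a non-trivial
$\kk$-homomorphism $\lambda:GL_1\to\GG$ (see \cite{Prasad} or
\cite[Chapter I, 2.3.6]{Margulis}).
\end{itemize}
The Zariski closure of a normal subgroup of $G$ is a $\kk$-subgroup of $\GG$,
and it is normal by (A). Since $\GG$ is simple,
\begin{equation}
\label{dense}
\text{every infinite normal subgroup of $G$ is Zariski dense in $\GG$.}
\end{equation}

As $\GG$ is not solvable, a faithful representation of $\GG$ over the algebraic
closure $\overline\kk$ has a composition factor of dimension $d\geq2$. We thus get
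an absolutely irreducible representation
$$\sigma:\GG\to GL_d,\qquad d\geq 2,$$
defined over a finite extension $\KK$ of $\kk$. The field $\KK$ is again local.
The $g\in G$ for which $\sigma(g)$ is scalar form a normal subgroup which is not
Zariski dense. By \eqref{dense},
\begin{equation}
\label{scalar}
\text{$\sigma(g)$ is scalar for only finitely many $g\in G$.}
\end{equation}

Let $\Gr$ be the space of all $\KK$-linear subspaces of $M_d(\KK)$. It is a finite
disjoint union of Grassmannians, hence compact and metrizable, and $G$ acts on it
continuously by $g\cdot A=\sigma(g)A\sigma(g)^{-1}$. For $A\in\Gr$, set
$$Z(A)=\{z\in A\ :\ zb=bz\ \text{ for all } b\in A\},$$
and let
$$Y=\{A\in\Gr\ :\ \dim Z(A)\geq2\}.$$
The set $Y$ is closed. Indeed, it is the projection of the compact set of pairs
$(P,A)\in\Gr\times\Gr$ such that $\dim P=2$, $P\subset A$, and $P$ commutes with $A$.

The last proposition is the form of Furstenberg's lemma \cite{Furstenberg} that we
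need. Its proof ends as that of the Lie--Kolchin theorem does.

\begin{proposition}
\label{PropMeasure}
If $G$ is not compact, then $\nu(Y)=0$ for every $G$-invariant Borel probability
measure $\nu$ on $\Gr$.
\end{proposition}

\begin{proof}
Take $\lambda$ as in (B) and $t\in\kk$ with $|t|>1$. The element $a=\lambda(t)$ of
$G$ has infinite order. On each exterior power of $M_d(\KK)$, it acts
diagonalizably, with eigenvalues that are integral powers of $t$. So, for a
non-zero vector $w$, the line $\KK a^nw$ converges as $n\to\infty$, namely to the
line through the non-zero component of $w$ with the largest eigenvalue in absolute
value. By the Pl\"ucker embedding, $a^n\cdot A$ converges for every $A\in\Gr$. If
$\delta$ is a metric defining the topology of $\Gr$, invariance and dominated
convergence give
$$\int\delta(a\cdot A,A)\,d\nu(A)=\int\delta(a^{n+1}\cdot A,a^n\cdot A)\,d\nu(A)\longrightarrow0 .$$
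Hence $a$ belongs to the subgroup $H$ of $G$ which fixes the support of $\nu$
pointwise. This subgroup is normal and infinite, so it is Zariski dense by
\eqref{dense}.

Let $A$ be in the support of $\nu$. The matrices in $Z(A)$ commute with one
another, so their non-zero joint eigenspaces in $\overline\kk{}^{\,d}$ form a finite
non-empty set. The group $\sigma(H)$ normalizes $Z(A)$ and therefore permutes this
set. A joint eigenspace $E$ is thus preserved by a subgroup of finite index in
$H$, which is still Zariski dense because $\GG$ is connected. By irreducibility,
$E=\overline\kk{}^{\,d}$. So $Z(A)$ consists of scalars, and $A\notin Y$.
\end{proof}

\section{Proof of Theorem~\ref{Theo1}}
\label{S3}

If $G$ is compact, averaging an almost invariant unit vector of $L^2_0(\GaG)$ over
$G$ would give a non-zero constant with integral zero. We may therefore assume that
$G$ is not compact.

Fix a $\kk$-embedding $\GG\subset GL_N$, and let $\sigma$, $\Gr$ and $Y$ be as in
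Section~\ref{S2}. By \eqref{scalar}, there is $r\in(0,1/4]$ such that $\sigma(g)$ is
not scalar for any $g\in G$ with $0<\|g-1\|\leq r$. For $n\in\mathbf Z$, set
$$B_n=\{g\in G\ :\ \|g-1\|\leq2^{-n}r\}.$$
For $n\geq0$, these sets are compact neighbourhoods of $e$.

\medskip
\noindent
{\bf Claim:} Every asymptotically invariant sequence $(\xi_j)_{j\geq1}$ in
$L^2(\GaG)$ satisfies
$$\lim_j\int_{T(B_j)}|\xi_j|^2\,d\mu=0 .$$

\medskip
The Claim implies the theorem. Indeed, suppose that $L^2_0(\GaG)$ contains an
asymptotically invariant sequence. By Proposition~\ref{PropEscape}, we can choose a
subsequence $(\xi_j)$ with $\int_{T(B_j)}|\xi_j|^2\,d\mu\geq1/2$ for all $j$, and
this contradicts the Claim.

To prove the Claim, define $A_n:\GaG\to\Gr$, for $n\in\mathbf Z$, by
$$A_n(x)=\operatorname{span}_{\KK}\,\sigma(\Ga_x\cap B_n).$$
This map is Borel, since $A_n(\Ga h)$ is spanned by the countably many matrices
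$1_{B_n}(h^{-1}\gamma h)\,\sigma(h^{-1}\gamma h)$, $\gamma\in\Ga$, each of which is a
Borel function of $h$. Define probability measures $\nu_j$ on $\Gr$ by
$$\int f\,d\nu_j=\frac1j\sum_{n=1}^j\int_{\GaG}f(A_n(x))\,|\xi_j(x)|^2\,d\mu(x).$$

\medskip
\noindent
$\bullet$ \emph{First step: we have $\nu_j(Y)\geq\int_{T(B_j)}|\xi_j|^2\,d\mu$.}

Let $x\in T(B_j)$ and $1\leq n\leq j$. Then $\Ga_x\cap B_n\neq\{e\}$. By
Proposition~\ref{PropCommute}, some $\gamma\neq e$ in $\Ga_x\cap B_n$ commutes with
all of $\Ga_x\cap B_n$. So $Z(A_n(x))$ contains both the identity matrix and the
non-scalar matrix $\sigma(\gamma)$. Hence $A_n(x)\in Y$, and the inequality follows.

\medskip
\noindent
$\bullet$ \emph{Second step: for each $g\in G$ there is a constant $C_g$ such that,
for every $x\in\GaG$, the equality
\begin{equation}
\label{equivariant}
A_n(xg^{-1})=g\cdot A_n(x)
\end{equation}
fails for at most $C_g$ integers $n$.}

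Choose an integer $s\geq1$ with $2^s\geq\|g\|\,\|g^{-1}\|$. Then
$B_{n+s}\subset g^{-1}B_ng\subset B_{n-s}$ for all $n$. Since
$\Ga_{xg^{-1}}=g\Ga_xg^{-1}$, the space $g^{-1}\cdot A_n(xg^{-1})$ is spanned by
$\sigma(\Ga_x\cap g^{-1}B_ng)$. Therefore
$$A_{n+s}(x)\ \subset\ g^{-1}\cdot A_n(xg^{-1})\ \subset\ A_{n-s}(x).$$
The space $A_n(x)$ lies between the same two spaces, so \eqref{equivariant} holds
whenever $A_{n+s}(x)=A_{n-s}(x)$. Now $(A_i(x))_{i\in\mathbf Z}$ is a decreasing
chain of subspaces of $M_d(\KK)$, so $A_{i+1}(x)\neq A_i(x)$ for at most $d^2$
integers $i$. Each such $i$ satisfies $n-s\leq i<n+s$ for exactly $2s$ values of
$n$. We can thus take $C_g=2sd^2$.

\medskip
\noindent
$\bullet$ \emph{Third step: every weak-$*$ limit point of $(\nu_j)$ is $G$-invariant.}

Let $g\in G$, and let $f$ be a continuous function on $\Gr$ with $|f|\leq1$. By the
second step, $\int f(g\cdot A)\,d\nu_j(A)$ differs by at most $2C_g/j$ from
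$$\frac1j\sum_{n=1}^j\int f(A_n(xg^{-1}))\,|\xi_j(x)|^2\,d\mu(x)
=\frac1j\sum_{n=1}^j\int f(A_n(x))\,|\xi_j(xg)|^2\,d\mu(x).$$
By the Cauchy--Schwarz inequality, the $L^1$-norm of $|\rho(g)\xi_j|^2-|\xi_j|^2$ is
at most $2\|\rho(g)\xi_j-\xi_j\|$. Hence
$$\left|\int f(g\cdot A)\,d\nu_j(A)-\int f(A)\,d\nu_j(A)\right|
\leq\frac{2C_g}j+2\|\rho(g)\xi_j-\xi_j\|\longrightarrow0 .$$

\medskip
Finally, as $\Gr$ is compact, we can take a subsequence along which $\nu_j(Y)$
tends to $\limsup_j\nu_j(Y)$ and $\nu_j$ converges to a probability measure $\nu$.
Since $Y$ is closed, $\limsup_j\nu_j(Y)\leq\nu(Y)$. By the third step and
Proposition~\ref{PropMeasure}, $\nu(Y)=0$. The first step now gives the Claim, and
Theorem~\ref{Theo1} follows. \hfill$\blacksquare$

\begin{rem}
The sets $B_n$ and the constants $C_g$ do not depend on $\Ga$, so the proof of the
Claim is unchanged if the lattice varies with $j$. Taking each $\xi_j$ to be
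constant, we see that for non-compact $G$ the ratio $\mu(T(B_j))/\mu(\GaG)$ tends
to $0$ uniformly over all lattices $\Ga$ in $G$. This is the weak uniform
discreteness of lattices studied in \cite{Gelander,GLM}, here with no condition on
the characteristic.
\end{rem}

\section{Proof of Theorem~\ref{Theo2}}
\label{S4}

As in \cite{Mokhtari,BL}, we use a ray of finite groups whose orders are constant
on longer and longer intervals. Let $q=k-1\geq2$. Partition the positive integers
into the intervals
$$I_m=\{n\ :\ (m-1)^2<n\leq m^2\},\qquad m\geq1 .$$
Since $I_m$ has an odd number $2m-1$ of elements, there is a sequence
$$(a_n)_{n\geq0}=(0,\ 1,\ 2,1,2,\ 3,2,3,2,3,\ 4,\dots)$$
with $\{a_{n-1},a_n\}=\{m-1,m\}$ for all $n\in I_m$. On the ray with vertices
$0,1,2,\dots$, consider the following graph of groups:
\begin{itemize}
\item the vertex group $\Ga_0$ is cyclic of order $k$;
\item for $n\in I_m$, the vertex group $\Ga_n$ is cyclic of order $q^m$;
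\item the group of the edge $\{n,n+1\}$ is cyclic of order $q^{a_n}$, and is
embedded in any way in $\Ga_n$ and in $\Ga_{n+1}$.
\end{itemize}
Let $\Ga$ be its fundamental group. By Bass--Serre theory
\cite[Chapter I, \S\S4--5]{Serre}, $\Ga$ acts on a tree $X$ with the ray as
quotient and with the conjugates of the given groups as stabilizers. The degree of
a vertex above $n$ is the sum of the indices in $\Ga_n$ of the adjacent edge groups.
This sum is $k$ for $n=0$ and $1+q=k$ for $n\geq1$, so $X$ is the $k$-regular tree.
The action is faithful, because the first edge group is trivial, and vertex
stabilizers are finite. Thus $\Ga$ is a discrete subgroup of $G=\mathrm{Aut}(X)$.

Fix a vertex $o$ above $0$, and let $U$ be its stabilizer in $G$. The group $G$ is
transitive on vertices. It is unimodular, being generated by the compact group $U$
and by involutions. Normalize its Haar measure by $|U|=1$, and let $\mu$ be the
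corresponding invariant measure on $\GaG$. Let $h(\Ga g)\in\{0,1,2,\dots\}$ be the
image of the vertex $go$ in the ray. Then
\begin{equation}
\label{lipschitz}
|h(xg)-h(x)|\leq \operatorname{dist}(o,go)\qquad(x\in\GaG,\ g\in G).
\end{equation}
If $h(\Ga g)=n$, the fibre $h^{-1}(n)$ is $\Ga\backslash\Ga gU$. Its measure is the
inverse of the order of $g^{-1}\Ga g\cap U\cong\Ga_n$. So $S_m=h^{-1}(I_m)$ consists
of $2m-1$ fibres, each of measure $q^{-m}$, and
$$\mu(\GaG)=\frac1k+\sum_{m\geq1}\frac{2m-1}{q^m}<\infty .$$
Hence $\Ga$ is a lattice in $G$.

Set $f_m=1_{S_m}-\mu(S_m)/\mu(\GaG)\in L^2_0(\GaG)$. As $\mu(S_m)\to0$, we have
$\|f_m\|^2\geq\mu(S_m)/2$ for large $m$. Let $Q\subset G$ be compact, and let $R$ be
the maximum of $\operatorname{dist}(o,go)$ for $g\in Q$. If $g\in Q$, $x\in S_m$ and
$xg\notin S_m$, then \eqref{lipschitz} shows that $h(x)$ is among the first $R$ or
the last $R$ elements of $I_m$. Therefore
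$$\|\rho(g)f_m-f_m\|^2=2\,\mu(S_m\setminus S_mg^{-1})\leq4Rq^{-m},$$
and, for large $m$,
$$\sup_{g\in Q}\frac{\|\rho(g)f_m-f_m\|^2}{\|f_m\|^2}\leq\frac{8R}{2m-1}.$$
So $(f_m/\|f_m\|)$ is an asymptotically invariant sequence in $L^2_0(\GaG)$, which
proves Theorem~\ref{Theo2}. \hfill$\blacksquare$

\begin{rem}
Let $G^+$ be the subgroup of index two in $G$ consisting of the $g$ for which
$\operatorname{dist}(o,go)$ is even. It is a simple group \cite{Tits}. Since
$h(\Ga g)$ has the parity of $\operatorname{dist}(o,go)$, we have $\Ga\subset G^+$,
and $\Ga\backslash G^+$ is the union of the fibres $h^{-1}(n)$ with $n$ even. The
set $S_m\cap(\Ga\backslash G^+)$ contains at least $m-1$ of these fibres. The same
computation, applied to this set, shows that $L^2(\Ga\backslash G^+)$ has no spectral
gap. This gives the example in a simple locally compact group announced in \cite{BL}.
\end{rem}

\begin{thebibliography}{99}

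\bibitem{BGL} U.~Bader, T.~Gelander and A.~Levit,
Spectral gap for products and a strong normal subgroup theorem,
arXiv:2411.07033.

\bibitem{Bekka} B.~Bekka,
On uniqueness of invariant means,
\emph{Proc. Amer. Math. Soc.} \textbf{126} (1998), 507--514.

\bibitem{BC} B.~Bekka and Y.~Cornulier,
A spectral gap property for subgroups of finite covolume in Lie groups,
\emph{Colloq. Math.} \textbf{118} (2010), 175--182.

\bibitem{BL} B.~Bekka and A.~Lubotzky,
Lattices with and lattices without spectral gap,
\emph{Groups Geom. Dyn.} \textbf{5} (2011), 251--264; arXiv:0909.1006.

\bibitem{Borel} A.~Borel,
\emph{Linear Algebraic Groups}, second edition, Springer, 1991.

\bibitem{Furstenberg} H.~Furstenberg,
A note on Borel's density theorem,
\emph{Proc. Amer. Math. Soc.} \textbf{55} (1976), 209--212.

\bibitem{Gelander} T.~Gelander,
Kazhdan--Margulis theorem for invariant random subgroups,
\emph{Adv. Math.} \textbf{327} (2018), 47--51; arXiv:1510.05423.

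\bibitem{GL} T.~Gelander and A.~Levit,
Invariant random subgroups over non-Archimedean local fields,
\emph{Math. Ann.} \textbf{372} (2018), 1503--1544; arXiv:1707.03578.

\bibitem{GLM} T.~Gelander, A.~Levit and G.~A.~Margulis,
Effective discreteness radius of stabilisers for stationary actions,
\emph{Michigan Math. J.} \textbf{72} (2022), 389--438; arXiv:2103.11875.

\bibitem{Lubotzky} A.~Lubotzky,
Lattices in rank one Lie groups over local fields,
\emph{Geom. Funct. Anal.} \textbf{1} (1991), 405--431.

\bibitem{Margulis} G.~A.~Margulis,
\emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem{Mokhtari} S.~Mokhtari-Sharghi,
Cheeger inequality for infinite graphs,
\emph{Geom. Dedicata} \textbf{100} (2003), 53--64.

\bibitem{Prasad} G.~Prasad,
Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits,
\emph{Bull. Soc. Math. France} \textbf{110} (1982), 197--202.

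\bibitem{Raghunathan} M.~S.~Raghunathan,
Discrete subgroups of algebraic groups over local fields of positive characteristics,
\emph{Proc. Indian Acad. Sci. Math. Sci.} \textbf{99} (1989), 127--146.

\bibitem{Serre} J.-P.~Serre,
\emph{Trees}, Springer, 1980.

\bibitem{Tits} J.~Tits,
Sur le groupe des automorphismes d'un arbre,
in \emph{Essays on Topology and Related Topics}, Springer, 1970, 188--211.

\bibitem{Zassenhaus} H.~Zassenhaus,
Beweis eines Satzes \"uber diskrete Gruppen,
\emph{Abh. Math. Sem. Univ. Hamburg} \textbf{12} (1938), 289--312.

\end{thebibliography}

\end{document}
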